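\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
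\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator*{\fp}{f.p.}

\begin{document}

\title[Homological blocks from closed geodesics]{Homological blocks from closed geodesics and mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define homological blocks for orientation-reversed Brieskorn homology spheres, other than the Poincar\'e sphere, and for the unit tangent bundles of all hyperbolic triangle orbifolds, by counting closed geodesics according to their self-linking numbers. We prove that these series are mock modular forms with the shadows predicted by the false--mock conjecture, and that the finite parts of their radial limits give the Witten--Reshetikhin--Turaev invariants. For the triangle $(2,3,7)$ the count is Ramanujan's mock theta function $F_0$. The proof rests on a trace formula in a quantum torus and a new summation formula.
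\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For a negative definite plumbed $3$-manifold, Gukov--Pei--Putrov--Vafa~\cite{GPPV} constructed a family of $q$-series, the homological blocks. Their radial limits recover the Witten--Reshetikhin--Turaev (WRT) invariants~\cite{FIMT,AM,Mur}, as in the earlier examples of~\cite{LZ,Hik}. Murakami--Terashima~\cite{MT} obtained such limits for Seifert fibered homology spheres and simply-laced Lie algebras. These results concern only one of the two orientations. Reversing the orientation replaces $q$ by $q^{-1}$, and then the defining series diverges. What should replace it is a basic open problem of the theory, already for $\mathfrak{su}(2)$ and three singular fibers.

In that case the homological blocks are false theta functions. Cheng--Chun--Ferrari--Gukov--Harrison~\cite{CCFGH} conjectured that the blocks of the reversed manifold are mock modular forms whose shadows are the corresponding unary theta functions; see \cite[Section 2.3]{CFS}. A shadow determines a mock modular form only up to modular forms, so the conjecture also calls for a definition. The surgery formula of Gukov--Manolescu~\cite{GM} converges in some examples, such as $-\Sigma(2,3,7)$. Otherwise one has regularized a divergent series~\cite{CFS,Par21,CCKPS} or continued it across $|q|=1$ by resurgence~\cite{CDGG,ACDGO}; see \cite{CDS,Jag} for recent work. These prescriptions generally disagree with each other~\cite{HJNP}.

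In this article we give a definition which involves no regularization and no choices. It is the series
\[
\sum_{\gamma}q^{\lk(\gamma,\gamma)},
\]
where $\gamma$ runs over the finite collections of closed geodesics of the base orbifold and $\lk$ is the linking number in the $3$-manifold. We prove that it converges, we evaluate it as a Fourier coefficient of a theta quotient, and we prove the false--mock conjecture for it (Theorem~\ref{thm:main}). This applies to the unit tangent bundle of every hyperbolic triangle orbifold, in every $\mathrm{Spin}^c$ structure, and to every Brieskorn homology sphere except the Poincar\'e sphere (Theorem~\ref{thm:Brieskorn}). We also recover the WRT invariants (Corollary~\ref{cor:WRT}) and obtain a Hardy--Ramanujan type formula for closed geodesics (Corollary~\ref{cor:count}).

Our definition is a closed-manifold counterpart of the flow loop count of Park~\cite{Par26}, who proved that such a count gives the Gukov--Manolescu series for braid-homogeneous knots. The relevant positivity of linking numbers was introduced by Ghys~\cite{Ghy09} and established for triangle orbifolds by Dehornoy~\cite{Deh17}. What is new here is the exact evaluation of the count and its modularity.

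The proof has three steps. First, a genus one Birkhoff section, found by Dehornoy~\cite{Deh15}, turns the count into a trace over a quantum torus, and we reduce this trace to modules of rank one. Second, we sum the resulting series of triple products by solving a system of $q$-difference equations. Third, we read off the modular completion in the manner of Zwegers~\cite{Zwe} and Dabholkar--Murthy--Zagier~\cite{DMZ}.

We treat only $\mathfrak{su}(2)$ and three singular fibers. Our series agrees with the surgery formula for $-\Sigma(2,3,7)$, but we do not claim that it agrees with any of the regularizations above in general. It would be interesting to extend it to the Lie algebras of~\cite{MT} and to Anosov flows on hyperbolic manifolds.

Section~\ref{sec:def} contains the definition and the main statements. Sections~\ref{sec:trace} and~\ref{sec:sum} carry out the first two steps. Section~\ref{sec:proof} completes the proofs and gives examples, and Section~\ref{sec:WRT} treats the WRT invariants.

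\section{Homological blocks from closed geodesics}\label{sec:def}

We fix the setting first. Let $p_1,p_2,p_3\ge2$ be integers such that
\[
\kappa:=1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}>0,
\]
and put $P:=p_1p_2p_3$. Let $\cO$ be the hyperbolic sphere with cone points of orders $p_1,p_2,p_3$. Its area is $2\pi\kappa$. The unit tangent bundle $T^1\cO$, oriented by the base and the counterclockwise fiber, bounds the negative definite plumbing on the star with central weight $-1$ and leaves $-p_1,-p_2,-p_3$. We study the reversed manifold $M:=-T^1\cO$.

We use the following notation.
\begin{itemize}
\item $\bm e(z):=e^{2\pi iz}$, $\zeta_k^z:=\bm e(z/k)$, and $q^z:=\bm e(z\tau)$ with $\operatorname{Im}\tau>0$.
\item $(x)_n:=\prod_{j=0}^{n-1}(1-q^jx)$, $\binom nj_q:=(q)_n/((q)_j(q)_{n-j})$, and $\theta(x):=(x)_\infty(q/x)_\infty(q)_\infty$.
\item $\one:=(1,1,1)$, and $x^v:=x_1^{v_1}x_2^{v_2}x_3^{v_3}$ for $v\in\Z^3$.
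\item $B$ is the $3\times3$ matrix with diagonal entries $p_i-1$ and all other entries $-1$. It is positive definite with determinant $P\kappa$. We put $Q(v,v'):={}^tvB^{-1}v'$ and $Q(v):=Q(v,v)$.
\item $H:=H_1(M;\Z)=\Z^3/B\Z^3$, where the basis vector $e_i$ is the class of the $i$-th singular fiber.
\end{itemize}

A \textbf{multi-geodesic} is a finite sum, possibly empty, of primitive closed orbits of the geodesic flow, with repetitions allowed. We frame each closed orbit by its weak stable leaf, or equivalently by turning its tangent vectors slightly. Then the linking number $\lk$ in $M$ is a symmetric $\Q$-valued bilinear form on multi-geodesics.

\begin{dfn}
For $b\in H$, define
\[
Z_b(q):=\sum_{[\gamma]=b}q^{\lk(\gamma,\gamma)},\qquad \cZ_b(\tau):=q^{-\kappa/4}Z_b(q),
\]
where $\gamma$ runs over the multi-geodesics in the homology class $b$.
\end{dfn}

For $(m,\ve)\in\Z\times\{0,1\}^3$ put $|\ve|:=\sum\ve_i$ and $r:=m+\kappa/2+\sum\ve_i/p_i$. Then $r>0$ if $m\ge0$, and $r<0$ if $m<0$. Define the false theta function
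\begin{equation}\label{eq:false}
\Phi_b(\tau)=\sum_{n\in\Q_{>0}}a_b(n)q^n:=\frac12\sum_{[m\one+\ve]=b}(-1)^{|\ve|}\sgn(r)\,q^{r^2/\kappa}.
\end{equation}

\begin{rem}\label{rem:GPPV}
The homological blocks of $T^1\cO$ in the sense of~\cite{GPPV} are $q^{\delta}\Phi_b$, where $\delta:=(p_1+p_2+p_3-10-\kappa)/4$. Indeed, let $W$ be the plumbing matrix. The lattice vectors which contribute to the definition are $\ell=(2m+1,2\ve-\one)$. Their coefficients are $\frac12(-1)^{|\ve|}\sgn(r)$, their $\mathrm{Spin}^c$ labels correspond to $[m\one+\ve]$, and
\[
-\tfrac14\,{}^t\ell W^{-1}\ell=(m+\tfrac12)^2+Q(m\one+\ve)=r^2/\kappa+(1-\kappa)/4 .
\]
With the sign convention of~\cite{GM}, our homological blocks of $M$ are $-q^{-\delta}\cZ_b$.
\end{rem}

Put
\[
G(w,x):=\frac{(q)_\infty^3}{\theta(w)}\prod_{i=1}^3\frac{\theta(wx_i)}{\theta(x_i)},\qquad
\Xi_p(x):=\sum_{k\in\Z}q^{pk^2-k}x^{pk}(1-q^{2k}x).
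\]
The main result is as follows.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The series $Z_b(q)$ converge for $0<|q|<1$. In particular, only finitely many multi-geodesics have self-linking number below a given bound, and $\lk(\gamma,\gamma)>0$ for $\gamma\ne0$.
\item Each class in $H$ contains a vector $v$ with $|\sum v_i/p_i|\le\kappa/2$. For such $v$, the series $q^{Q(v)}Z_{[v]}(q)$ is the coefficient of $w^0x^v$ in the Laurent expansion of
\[
G(w,x)\,\Xi_{p_1}(x_1)\,\Xi_{p_2}(x_2)\,\Xi_{p_3}(x_3)\qquad(|q|<|w|<1).
\]
\item The function
\[
\widehat\cZ_b(\tau):=\cZ_b(\tau)-\sum_{n>0}a_b(n)\erfc\bigl(2\sqrt{\pi n\operatorname{Im}\tau}\bigr)q^{-n}
\]
is a harmonic Maass form of weight $1/2$ on a congruence subgroup. Thus $\cZ_b$ is a mock modular form. Its shadow is, up to a universal constant, the unary theta function $\sum\sqrt n\,a_b(n)q^n$, whose Eichler integral is $\Phi_b$.
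\end{enumerate}
\end{thm}

Suppose now that $p_1,p_2,p_3$ are pairwise coprime, and put $m_0:=P\kappa$. The Brieskorn homology sphere $\Sigma=\Sigma(p_1,p_2,p_3)$ is a cyclic cover of $T^1\cO$ of degree $m_0$~\cite{Mil}. Every Seifert fibered homology sphere with three singular fibers, except the Poincar\'e sphere, is such a $\pm\Sigma$. Up to a power of $q$, the homological block of $\Sigma$ is
\[
\Phi^\Sigma(\tau):=\sum_{m\ge m_0}\chi_mq^{m^2/4P},\qquad\text{where}\quad
\sum_{m\ge m_0}\chi_mu^{m/2P}:=\frac{u^{\kappa/2}}{1-u}\prod_{i=1}^3(1-u^{1/p_i}).
\]
This is the case $\mathfrak g=\mathfrak{su}(2)$, $n=3$ of~\cite{MT}. For a multi-geodesic $\gamma$, let $\tilde\gamma$ be its full preimage in $\Sigma$.

\begin{thm}\label{thm:Brieskorn}
The series $Z^\Sigma(q):=\sum_\gamma q^{\lk_{-\Sigma}(\tilde\gamma,\tilde\gamma)}$ belongs to $1+q\Z_{\ge0}[[q]]$ and converges for $|q|<1$. The function $\cZ^\Sigma(\tau):=q^{-m_0^2/4P}Z^\Sigma(q)$ is a mock modular form of weight $1/2$, with completion
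\[
\cZ^\Sigma(\tau)-\sum_{m\ge m_0}\chi_m\erfc\bigl(m\sqrt{\pi\operatorname{Im}\tau/P}\bigr)q^{-m^2/4P}.
\]
\end{thm}

\begin{cor}\label{cor:count}
For every hyperbolic triangle orbifold, as $N\to\infty$,
\[
\#\{\gamma\mid\lk(\gamma,\gamma)\le N\}\sim\frac4\pi\sin\frac\pi{p_1}\sin\frac\pi{p_2}\sin\frac\pi{p_3}\;e^{2\pi\sqrt{\kappa N}}.
\]
\end{cor}

\section{A trace formula}\label{sec:trace}

This section expresses the part of $Z_b$ of bounded degree through explicit rational functions. Here and in Section~\ref{sec:sum}, $q$ is a real number with $0<q<1$.

\subsection{A surgery description}

Extend $p_i$ to $i\in\Z$ with period $3$. The recurrence $y_{i+1}+y_{i-1}=(p_i-1)y_i$ has positive solutions $y,y'$ with $y_{i+3}=\varrho y_i$ and $y'_{i+3}=\varrho^{-1}y'_i$ for some $\varrho>1$. To see this, multiply the two corner entries of $B$ by $s$ and $s^{-1}$. By the Perron--Frobenius theorem, the least real eigenvalue has a positive eigenvector. This eigenvalue is positive at $s=1$ and tends to $-\infty$ as $s\to0$ or $\infty$, so it vanishes on each side of $s=1$. The two multipliers are reciprocal because the Wronskian is constant.

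Put $\bc_i:=(-y_i',y_i)\in\R^2$ and let $\omega$ be the determinant on $\R^2$. After scaling, we have
\[
\omega(\bc_{i+1},\bc_i)=1,\qquad\bc_{i+1}+\bc_{i-1}=(p_i-1)\bc_i,\qquad A\bc_i=\bc_{i+3},
\]
where $A:=\operatorname{diag}(\varrho^{-1},\varrho)$. Let $\Lambda$ be the lattice spanned by the $\bc_i$. Put $\T:=\R^2/\Lambda$, and let
\[
M_A:=(\T\times\R)/\bigl((z,t)\sim(Az,t+1)\bigr)
\]
have the product orientation and the flow $\partial_t$. The \textbf{degree} of a closed orbit is its intersection number with $\T$. Let $K_0$ be the orbit of $0$, let $K'$ be its horizontal push-off, and let $\mathfrak m$ be its counterclockwise meridian.

Let $M'$ be the Dehn surgery on $K_0$ with slope $K'+\mathfrak m$. By Fried~\cite{Fri} and Shannon~\cite{Sha}, $M'$ carries an Anosov flow which is orbit equivalent to the old one outside the core $K$. We put $\deg K:=1$. The punctured fiber is a Seifert surface for $K$, and $K'$ is the stable push-off of $K$. Hence $\lk(K,\gamma)=\deg\gamma$ for every closed orbit $\gamma$, including $\gamma=K$. Also $H_1(M')=\Lambda/(1-A)\Lambda=\Z^3/B\Z^3$, with $[\bc_i]=e_i$.

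The next lemma is due to Dehornoy~\cite{Deh15}. We include a proof because we need the sign of the surgery. We use the theorem of Ghys~\cite{Ghy84} and Barbot~\cite{Bar} (see also \cite[Section 4]{BF}): an Anosov flow on a Seifert fibered manifold is orbit equivalent to the lift of the geodesic flow of a closed hyperbolic orbifold to a finite cover of its unit tangent bundle.

\begin{lem}\label{lem:surgery}
An orientation-preserving homeomorphism $M'\to M$ takes the orbits of this flow to those of the geodesic flow.
\end{lem}

\begin{proof}
Take a base point slightly to the right of $0\in\T$, and let $\beta_i$ be the straight loop of class $\bc_i$. Shift to the right the parallelogram spanned by $\bc_{i+1},\bc_i$ and the triangle with vertices $0,\bc_{i+1},(p_i-1)\bc_i$. Each then encloses the single lattice point $\bc_{i+1}$. Therefore
\[
\mathfrak m=\beta_i\beta_{i+1}^{-1}\beta_i^{-1}\beta_{i+1},\qquad\beta_{i+1}\mathfrak m^{-1}\beta_{i-1}=\beta_i^{p_i-1}.
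\]
The first relation for $i=2$ and the second for all $i$ present the free group $\pi_1(\T\smallsetminus0)$. To obtain $\pi_1(M')$ we add $\sigma\beta_i\sigma^{-1}=\beta_{i+3}$, where $\sigma=K'=\mathfrak m^{-1}$. The second relation becomes $\beta_i^{p_i}=\beta_i\beta_{i+1}\beta_{i+2}\sigma=:h_i$. Since $h_{i+1}=\beta_i^{-1}h_i\beta_i=h_i$, these elements all coincide. Substituting $\sigma=\beta_3^{-1}\beta_2\beta_3\beta_2^{-1}$ and putting $\beta_3':=\beta_2\beta_3\beta_2^{-1}$, we get
\[
\pi_1(M')=\ang{\beta_1,\beta_2,\beta_3'\mid\beta_1^{p_1}=\beta_2^{p_2}=\beta_3'^{\,p_3}=\beta_1\beta_2\beta_3'}.
\]
This is $\pi_1(T^1\cO)$~\cite{Mil}. A manifold with an Anosov flow is irreducible, so $M'$ is homeomorphic to $T^1\cO$ by~\cite{Sco}. In the Ghys--Barbot theorem we may replace the orbifold by a cover so that the covering is fiberwise. The orbifold is then $\cO$, and the degree is $1$ by comparison of Euler numbers.

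It remains to compare orientations. The unit vectors pointing to the left of a closed geodesic form a singular annulus, bounded by its two oriented lifts. In $T^1\cO$ the flow crosses this annulus negatively. In $M'$ the orbit $K$ links every closed orbit positively. So the two orientations are opposite.
\end{proof}

The element $h_i$ generates the center, and its roots $\beta_i$ are conjugate to the singular fibers. So our two identifications of $H$ with $\Z^3/B\Z^3$ agree, up to a sign and a permutation of cone points of equal order. This does not affect Theorem~\ref{thm:main}: reversing geodesics gives $Z_b=Z_{-b}$, and the formulas are symmetric in the cone points. From now on we identify $M'$ with $M$.

For a multi-geodesic $\gamma$ of degree $d$, the framed cycle $\gamma-dK'$ is rationally null-homologous in the exterior of $K$. Its self-linking number $\lk_0(\gamma)$ can therefore be computed in $M$ or in $M_A$, and
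\[
\lk(\gamma,\gamma)=d^2+\lk_0(\gamma).
\]
Define the finite sums
\[
f_n=\sum_{b\in H}f_{n,b}\,[b]:=\sum_{\deg\gamma\le n}q^{\lk_0(\gamma)}[\gamma]\in\C[H].
\]
As an identity between series of nonnegative terms, we have
\begin{equation}\label{eq:Zf}
Z_b(q)=\sum_{n\ge0}\bigl(q^{n^2}-q^{(n+1)^2}\bigr)f_{n,b}.
\end{equation}

\subsection{Linking numbers and a quantum torus}

Let $\cH$ be the $\C$-algebra with basis $e^{\bv}$ $(\bv\in\Lambda)$ and product $e^\bv e^\bw=q^{\omega(\bv,\bw)}e^{\bv+\bw}$. The map $A$ acts on it. Define a symmetric form $S$ and a linear map $\tr\colon\cH\to\C[H]$ by
\[
S(\bv,\bw):=\tfrac12\,\omega\bigl((1+A)(1-A)^{-1}\bv,\bw\bigr),\qquad\tr e^\bv:=q^{S(\bv,\bv)}[\bv].
\]
A check on basis elements gives $\tr(A(h)h')=\tr(h'h)$. Let $\mathsf A$ be an $A$-semilinear endomorphism of a finitely generated projective left $\cH$-module with dual bases $g_j,g_j^*$. Then $\Tr\mathsf A:=\sum_j\tr g_j^*(\mathsf Ag_j)$ is independent of the dual bases and is additive in exact sequences.

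An \textbf{upper basis} is a basis $(\ba,\bb)$ of $\Lambda$ in the upper half plane with $\omega(\ba,\bb)=1$. Its \textbf{children} are $(\ba+\bb,\bb)$ and $(\ba,\ba+\bb)$. Upper bases correspond to the edges of the Farey tessellation, and each Farey triangle consists of an upper basis and its children. So joining each upper basis to its children gives a tree. Hence there is a free left $\cH$-module $E_n$ with a basis $g_i=g_i(\ba,\bb)$ $(0\le i\le n)$ for each upper basis, such that
\begin{equation}\label{eq:transition}
g_i(\ba+\bb,\bb)=\sum_k\binom ik_qY^kg_{i-k},\qquad g_i(\ba,\ba+\bb)=\sum_k\binom{n-i}k_{q^{-1}}X^kg_{i+k}.
\end{equation}
Here $Y:=e^\ba$ and $X:=e^\bb$, so that $YX=q^2XY$. Let $\mathsf A$ be the semilinear map with $\mathsf Ag_i(\ba,\bb)=g_i(A\ba,A\bb)$, and put $E_{-1}:=0$.

The following state sum is of the same kind as Park's state sums on knot holders~\cite{Par26}.

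\begin{lem}\label{lem:state}
We have $f_n=\Tr(\mathsf A|E_n)-\Tr(\mathsf A|E_{n-1})$.
\end{lem}

\begin{proof}
\emph{Step 1: braids.} Call an upper basis reduced if the first coordinates $\alpha$ of $\ba$ and $-\beta$ of $\bb$ satisfy $\alpha,\beta>0$. A reduced basis has exactly one reduced child. By the theory of continued fractions, the reduced bases form one chain, which $A$ shifts forward by some number $N_0$ of steps.

Let $I:=[-\beta,\alpha]\times\{0\}\subset\T$. The upward vertical flow returns to $I$ by $x\mapsto x-\alpha$ for $x>\alpha-\beta$, and by $x\mapsto x+\beta$ for $x<\alpha-\beta$. The \emph{foot} of $z\in\T$ is the first point of $I$ on the upward ray from $z$. There are two types of steps.
\begin{itemize}
\item If $\alpha>\beta$, the reduced child is $(\ba+\bb,\bb)$. The interval $I$ loses $(\alpha-\beta,\alpha]$, and the feet there jump to the left of $0$, keeping their order.
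\item If $\alpha<\beta$, the reduced child is $(\ba,\ba+\bb)$. The feet in $[-\beta,\alpha-\beta)$ jump in the same way to the right of $0$.
\end{itemize}
Perform $N_0$ steps during $0<t<1$. Distinct periodic points lie on distinct vertical lines, so sliding points to their feet is an isotopy. It turns a sum of closed orbits other than $K_0$ into a closed braid. The strands rest on $I$, except when they jump along vertical segments. Repeated orbits are drawn as horizontally parallel copies.

\emph{Step 2: coding.} Record at each stage the side of $0$ on which a foot lies. There are $\operatorname{trace}(A^m)$ admissible itineraries of period $mN_0$, since the transition matrices multiply to the matrix of $A^m$. Two feet with the same itinerary stay at a constant distance while $I$ shrinks to a point, so they are equal. Thus the $\operatorname{trace}(A^m)-3$ nonzero fixed points of $A^m$ account for all but three itineraries. The remaining three are those of points just to the left of, to the right of, and above $0$. They give parallel copies of $K_0$, which change neither $\lk_0$ nor the homology class. So it suffices to prove that $\Tr(\mathsf A|E_n)$ is the sum of $q^{\lk_0(\gamma)}[\gamma]$ over all multisets $\gamma$ of primitive closed itineraries of total degree $n$.

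Such a multiset determines the number of strands on each side at each stage, and a shuffle of the jumping strands with the resting strands at each step. Conversely, cyclic data of this kind define a permutation of $n$ strands, whose cycles give closed itineraries. These are primitive because jumps preserve order. The order of two strands with different itineraries is determined by the first step at which they separate, since there the outer one jumps. Hence the two constructions are inverse to each other. This is the bijection of Gessel--Reutenauer~\cite{GeR}.

\emph{Step 3: linking.} Let $C$ be the $2$-chain swept out by the horizontal segments from $0$ to the feet. Then $\gamma-nK_0=\partial C+\sum_jl_j$, with one loop $l_j\subset\T\times\{t_j\}$ for each jump. The class $\bv_j$ of $l_j$ is $\ba$ for a step of the first type and $\bb$ for the second.

Form the push-off $\gamma',C',l_j'$ by moving everything slightly sideways and down, and by delaying the jumps slightly. Then $C$ does not meet the push-off, and
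\[
\lk_0(\gamma)=\sum_jl_j\cdot C'+\sum_{j,k}\lk(l_j,l_k').
\]
The loop $l_j$ meets $C'$ just before it lands, once for each resting strand which lies on the landing side and farther from $0$. The sign is $+1$ on the left and $-1$ on the right. Summing over the shuffles gives the $q$-binomial coefficients in~\eqref{eq:transition}, where $i$ is the number of strands on the left after the step and $k$ strands jump.

A loop of class $\bv$ at time $t$ bounds the rational chain $\bv\times[0,t]+(A^{-1}-1)^{-1}\bv\times[0,1]$, up to a chain in $\T\times\{0\}$. So its linking number with a loop of class $\bw$ at time $t'$ is $S(\bv,\bw)+\frac12\sgn(t-t')\omega(\bv,\bw)$. Therefore
\[
\sum_{j,k}\lk(l_j,l_k')=S\Bigl(\sum\bv_j,\sum\bv_j\Bigr)+\sum_{t_j>t_k}\omega(\bv_j,\bv_k).
\]
This is the exponent of $q$ in $\tr\prod_je^{\bv_j}$, with later jumps written on the left. Finally, $[\gamma]=[\sum\bv_j]$. The total sum is thus the trace of the product of the $N_0$ matrices~\eqref{eq:transition}.
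\end{proof}

\subsection{Reduction to rank one}

Define
\begin{equation}\label{eq:U}
U_n(y,x):=\sum_{j+l=n}\binom nj_q\frac{q^{-jl}(y/x)^j}{(qx)_l\,(q/x)_j}.
\end{equation}
Comparing coefficients of $y^j$ and using the two $q$-Pascal rules, we find
\begin{equation}\label{eq:Urec}
U_{n+1}(y,x)=\frac{U_n(y,qx)}{1-qx}-q^{-n-1}y\,\frac{U_n(y,x/q)}{1-x/q}.
\end{equation}
We write $U_n(Y,X)$ for the element obtained by placing the powers of $Y$ on the left. For an upper basis, put
\[
m_i:=(1-q^{i+1}X)g_{i+1}-(q^n-q^iY)g_i\in E_n\qquad(0\le i<n).
\]

\begin{lem}\label{lem:V}
\begin{enumerate}
\item The map $E_{n-1}\to E_n$, $g_i\mapsto m_i$, is independent of the upper basis and is split injective. Hence its cokernel $V_n$ is projective, and $f_n=\Tr(\mathsf A|V_n)$.
\item To each primitive $\bc\in\Lambda$ in the upper half plane one can attach $\xi_\bc\in V_n$ so that $g_0=\xi_\bb$ and $g_n=q^{n^2}\xi_\ba$ for every upper basis. After the nonzero polynomials in $X$ are inverted, $V_n$ is free on $\xi_\bb$, and $\xi_\ba=U_n(Y,X)\xi_\bb$.
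\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $e^{\ba+\bb}=qXY$. So the coefficient of $g_{i+1-k}$ in $m_i(\ba+\bb,\bb)$ is
\begin{align*}
&\binom{i+1}k_q(1-q^{i+1}X)Y^k-\binom i{k-1}_q(q^n-q^{i+1}XY)Y^{k-1}\\
&\qquad=\binom ik_qY^k(1-q^{i-k+1}X)-\binom i{k-1}_qY^{k-1}(q^n-q^{i-k+1}Y).
\end{align*}
This says that $m_i(\ba+\bb,\bb)=\sum_k\binom ik_qY^km_{i-k}$. The other child follows from the symmetry $q\leftrightarrow q^{-1}$, $X\leftrightarrow Y$, $g_i\leftrightarrow g_{n-i}$, which sends $m_i$ to $-q^{-n}m_{n-1-i}$.

The $n\times(n+1)$ matrix of the $m_i$ has a triangular block which is invertible over $\C(X)$, and another which is invertible over $\C(Y)$. So its cokernel on column vectors is a torsion module over both $\C[X]$ and $\C[Y]$. Such a module is zero: otherwise it contains an eigenvector $u$ of $X$, and the $uY^k$ are linearly independent because their eigenvalues are distinct. Hence the matrix has a right inverse. Lemma~\ref{lem:state} gives the formula for $f_n$.

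(2) By~\eqref{eq:transition}, $g_0(\ba+\bb,\bb)=g_0$ and $g_n(\ba,\ba+\bb)=g_n$. Put
\[
\epsilon_i:=\sum_{k,l}\binom ik_q\binom{n-i}l_{q^{-1}}e^{k\ba+l\bb}g_{i-k+l}.
\]
The $q$-Pascal rule gives
\[
\epsilon_{i+1}-q^n\epsilon_i=\sum_{k,l}\binom ik_q\binom{n-1-i}l_{q^{-1}}e^{k\ba+l\bb}m_{i-k+l}.
\]
Hence $g_n(\ba+\bb,\bb)=\epsilon_n=q^{n^2}\epsilon_0=q^{n^2}g_0(\ba,\ba+\bb)$ in $V_n$. Thus the two sides at any vertex of a Farey triangle define the same element $\xi$, which proves the first claim. Solving the relations $m_i=0$ successively gives freeness and
\[
\xi_\ba=(1-q^nX)^{-1}(1-q^{-1}Y)\cdots(1-qX)^{-1}(1-q^{-n}Y)\,\xi_\bb .
\]
The normally ordered form of this product satisfies~\eqref{eq:Urec}, so it is $U_n(Y,X)$.
\end{proof}

For a function $F$ of $x=(x_1,x_2,x_3)$, put
\[
\Av[F](x):=\sum_{k\in\Z^3}q^{{}^tkBk}x^{Bk}F(q^{2k_1}x_1,q^{2k_2}x_2,q^{2k_3}x_3),\qquad\Theta_b(x):=\sum_{[v]=b}q^{Q(v)}x^v .
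\]
Then $\Av[x^v]=q^{-Q(v)}\Theta_{[v]}$. If $F$ is a product of rational functions of one variable, then $\Av[F]$ is meromorphic on $(\C^\times)^3$.

\begin{prop}\label{prop:trace}
With $x_4:=x_1$, we have
\[
\sum_{b\in H}f_{n,b}\Theta_b=\Av\Bigl[\prod_{i=1}^3U_n(x_{i+1},x_i)\Bigr].
\]
\end{prop}

\begin{proof}
Put $X_i:=e^{\bc_i}$, and let $\cH_i$ be the localization of $\cH$ at the nonzero polynomials in $X_i$. As a vector space, $\cH_i$ is $\C[X_{i+1}^{\pm1}]\otimes\C(X_i)\otimes\C[X_{i-1}^{\pm1}]$ modulo the relations generated by
\begin{equation}\label{eq:rel}
X_{i+1}\,r(X_i)\,X_{i-1}=q^{p_i-1}X_i^{p_i-1}r(q^2X_i).
\end{equation}
Let $\mathcal C$ be $\cH_3\otimes_\cH\cH_2\otimes_\cH\cH_1$ modulo the elements $A(h)u-uh$ with $h\in\cH$. Identify $r_3(X_3)\otimes r_2(X_2)\otimes r_1(X_1)$ with the function $F=r_1(x_1)r_2(x_2)r_3(x_3)$. By~\eqref{eq:rel}, $\mathcal C$ is the span of such functions modulo the relations
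\[
F\sim q^{B_{ii}}x^{Be_i}\,F|_{x_i\mapsto q^2x_i}\qquad(i=1,2,3).
\]
Indeed, the tensor product gives the relation for $i=2$. The generators $h=X_0$ and $h=X_1$ of $\cH$ give those for $i=1$ and $i=3$. Hence $\Av$ is well defined on $\mathcal C$.

We have $\tr(X_3^{v_3}X_2^{v_2}X_1^{v_1})=q^{Q'(v)}[v]$ for some quadratic form $Q'$. Since $\tr$ respects the same relations, $Q'+Q$ is invariant under translation by $B\Z^3$, and so it vanishes. Consequently, for $h\in\cH$, $\Av(h\otimes1\otimes1)$ is obtained from $\tr h$ by the substitution $[b]\mapsto\Theta_b$.

Choose dual bases $g_j,g_j^*$ of $V_n$. Define matrices and row vectors over $\cH$ by
\[
e_{jk}:=g_k^*(g_j),\qquad\mathsf T_{jk}:=g_k^*(\mathsf Ag_j),\qquad s_i:=\bigl(g_k^*(\xi_{\bc_i})\bigr)_k .
\]
By Lemma~\ref{lem:V}(2) for $(\bc_{i+1},\bc_i)$, there is a column vector $r_i$ over $\cH_i$ with $(g_j)_j=r_i\,\xi_{\bc_i}$. Then
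\[
e=r_is_i,\qquad s_{i+1}r_i=U_n(X_{i+1},X_i),\qquad\mathsf Te=\mathsf T,\qquad A(s_1)\mathsf T=s_4 .
\]
So $\sum_j\mathsf T_{jj}\otimes1\otimes1$ is the matrix trace of $\mathsf Tr_3s_3\otimes r_2s_2\otimes r_1s_1$. In $\mathcal C$ it equals
\[
s_4r_3\otimes s_3r_2\otimes s_2r_1=U_n(X_4,X_3)\otimes U_n(X_3,X_2)\otimes U_n(X_2,X_1).
\]
Move the powers of $X_2$ and $X_3$ to the left across the tensor signs, and move those of $X_4=A(X_1)$ to the right end. We obtain the function $\prod_iU_n(x_{i+1},x_i)$.
\end{proof}

\section{A summation formula}\label{sec:sum}

In view of~\eqref{eq:Zf} and Proposition~\ref{prop:trace}, we now evaluate
\[
R(x):=\sum_{n\ge0}\bigl(q^{n^2}-q^{(n+1)^2}\bigr)\prod_{i=1}^3U_n(x_{i+1},x_i).
\]
By~\eqref{eq:U}, $(qx)_\infty(q/x)_\infty U_n(y,x)=O(C^nq^{-n^2/4})$ locally uniformly, for some $C>0$. Thus the series converges, and $R(x)\prod_i(qx_i)_\infty(q/x_i)_\infty$ is holomorphic on $(\C^\times)^3$.

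\subsection{Contiguous relations}

Write $x=q^\lambda$ and $y=q^\mu$. We use the notation
\[
\{\lambda\}:=q^{\lambda/2}-q^{-\lambda/2},\quad\ang\lambda:=q^{\lambda/2}+q^{-\lambda/2},\quad[\lambda]_n:=\{\lambda+n\}\{\lambda-n\}=\ang\lambda^2-\ang n^2,
\]
and $\Delta_n(\lambda):=\prod_{j=-n}^n\{\lambda+j\}$. For a function $f$ of $\lambda$, put $f^\pm(\lambda):=f(\lambda\pm1)$ and $Df:=(f^+-f^-)/\{\lambda\}$. Define
\[
\psi_n(\lambda,\mu):=\Delta_n(\lambda)\,D^n\frac{q^{-\lambda\mu/2}}{\{\lambda\}}\quad(n\ge0),\qquad\psi_{-1}:=-\frac{\psi_0}{\{\lambda\}\{\mu\}}.
\]
These are the Baker--Akhiezer functions of type $A_1$ in Macdonald theory~\cite{Cha}. By~\eqref{eq:Urec} and induction,
\begin{equation}\label{eq:Upsi}
U_n(y,x)=(-1)^nq^{\lambda\mu/2-n(n+1)/4}(y/x)^{n/2}\,\{\lambda\}\,\psi_n(\lambda,\mu)/\Delta_n(\lambda).
\end{equation}

\begin{lem}
For $n\ge0$, the function $\psi_n$ is symmetric in $\lambda$ and $\mu$, and
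\begin{align}
\ang{n+1}\{\lambda\mp n\}\psi_n^\pm&=\ang\mu\{\lambda\pm(n+1)\}\psi_n\pm\psi_{n+1},\label{eq:c1}\\
\ang n\psi_n^\pm&=\ang\mu\psi_n\pm[\mu]_n\{\lambda\pm n\}\psi_{n-1},\label{eq:c2}\\
\ang n\psi_{n+1}+\{2n+1\}\ang\lambda\ang\mu\psi_n&=\ang{n+1}[\lambda]_n[\mu]_n\psi_{n-1}.\label{eq:c3}
\end{align}
\end{lem}

\begin{proof}
Put $L_mf:=(\{\lambda+m\}f^++\{\lambda-m\}f^-)/\{\lambda\}$. The identity $\{\lambda+m\}+\{\lambda-m\}=\ang m\{\lambda\}$ gives $DL_m=L_{m+1}D$. Since $\psi_0/\Delta_0$ is an eigenfunction of $L_1$ with eigenvalue $\ang\mu$, the function $\psi_n/\Delta_n$ is an eigenfunction of $L_{n+1}$ with the same eigenvalue. In terms of $u_\pm:=\{\lambda\mp n\}\psi_n^\pm/\{\lambda\}$, this fact and the definition of $\psi_{n+1}$ read
\[
u_++u_-=\ang\mu\psi_n,\qquad\{\lambda-n-1\}u_+-\{\lambda+n+1\}u_-=\psi_{n+1}.
\]
Solving for $u_\pm$ gives~\eqref{eq:c1}. For $n\ge1$, take~\eqref{eq:c1} with index $n-1$ and one sign, shift $\lambda$ in the opposite direction, and eliminate the shifted $\psi_{n-1}$ by the equation with the other sign. This gives~\eqref{eq:c2}. For $n=0$, equation~\eqref{eq:c2} is immediate. Eliminating $\psi_n^+$ from~\eqref{eq:c1} and~\eqref{eq:c2} gives~\eqref{eq:c3}, and the symmetry follows by induction.
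\end{proof}

\subsection{Evaluation of the series}

For $s\in\Z$, let $G_s(x)$ be the constant term in $w$ of $G(w,x)$ on the annulus $q^{s+1}<|w|<q^s$. From $\theta(qx)=-x^{-1}\theta(x)$ we get
\[
G(qw,x)=w^{-2}x^{-\one}G(w,x),\qquad G|_{x_i\mapsto q^2x_i}=w^{-2}G .
\]
Also $G=(1-w)^{-1}+O(1)$ near $w=1$. By the residue theorem, for $k\in\Z^3$ and $s=k_1+k_2+k_3$,
\begin{equation}\label{eq:Gs}
G_s-G_{s-1}=q^{-s(s-1)}x^{-s\one},\qquad G_0(q^{2k_1}x_1,q^{2k_2}x_2,q^{2k_3}x_3)=q^{s(s-1)}x^{s\one}G_s(x).
\end{equation}

\begin{prop}\label{prop:sum}
We have $R(x)=(1-x_1)(1-x_2)(1-x_3)\,G_0(x)$.
\end{prop}

\begin{proof}
Put $F:=R/\prod(1-x_i)$. We claim that
\begin{equation}\label{eq:qdiff}
F|_{x_i\mapsto q^2x_i}=1+x^\one F\qquad(i=1,2,3).
\end{equation}
By~\eqref{eq:Gs}, $G_0$ satisfies the same equations. Granting the claim, the function $(F-G_0)\prod\theta(x_i)$ is holomorphic on $(\C^\times)^3$, and scaling all the variables by $q^2$ multiplies it by a constant times $x^\one$. Along the line $v+N\one$, its Laurent coefficients either vanish or grow like $q^{-3N^2+O(N)}$. So they vanish, and $F=G_0$.

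By cyclic symmetry it suffices to prove~\eqref{eq:qdiff} for $i=1$. Write $x_i=q^{\lambda_i}$ and $\lambda=\lambda_1$, and put
\[
A_n:=\psi_n(\lambda,\lambda_2),\quad B_n:=\psi_n(\lambda_2,\lambda_3),\quad C_n:=\psi_n(\lambda,\lambda_3),\quad\Pi_n:=\prod_i\Delta_n(\lambda_i),\quad E:=A_0B_0C_0 .
\]
By~\eqref{eq:Upsi}, $F=q^{1/2}x^{-\one/2}E^{-1}\mathcal S$, where
\[
\mathcal S:=\sum_{n\ge0}(-1)^nq^{n(n+1)/4}\{2n+1\}\frac{A_nB_nC_n}{\Pi_n}.
\]
Replacing $x_1$ by $x_1/q$ in~\eqref{eq:qdiff}, we see that the claim is equivalent to
\begin{equation}\label{eq:goal}
q^{-\lambda/2}\mathcal S^+-q^{\lambda/2}\mathcal S^-=E .
\end{equation}
We have $\Delta_n^\pm=\Delta_n\{\lambda\pm(n+1)\}/\{\lambda\mp n\}$ and
\[
\pm\{2n+1\}q^{\mp\lambda/2}=q^{-n/2}\{\lambda\pm(n+1)\}-q^{(n+1)/2}\{\lambda\mp n\}.
\]
So the $n$-th term on the left of~\eqref{eq:goal} is
\[
(-1)^n\frac{B_n}{\Pi_n}\Bigl(q^{n(n-1)/4}\sum_\pm\{\lambda\mp n\}A_n^\pm C_n^\pm-q^{(n+1)(n+2)/4}\sum_\pm\frac{\{\lambda\mp n\}^2A_n^\pm C_n^\pm}{\{\lambda\pm(n+1)\}}\Bigr).
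\]
Insert~\eqref{eq:c2} in the first sum and~\eqref{eq:c1} in the second. The mixed terms cancel. Put
\[
c:=\ang{\lambda_2}\ang{\lambda_3},\qquad d_n:=[\lambda_2]_n[\lambda_3]_n,\qquad\Gamma_n:=\{\lambda\}A_nC_n/\Pi_n\quad(n\ge0),\qquad\Gamma_{-1}:=A_0C_0 .
\]
The $n$-th term becomes
\[
(-1)^nB_n\Bigl(\frac{q^{n(n-1)/4}}{\ang n}(c\Gamma_n+\Gamma_{n-1})-\frac{q^{(n+1)(n+2)/4}}{\ang{n+1}}(c\Gamma_n+d_{n+1}\Gamma_{n+1})\Bigr).
\]
For generic $\lambda_i$, every summand is $O(q^{n^2/4-O(n)})$, so we may collect terms. For $n\ge1$, the coefficient of $\Gamma_n$ is
\[
\frac{(-1)^nq^{n(n+1)/4}}{\ang n\ang{n+1}}\bigl(-\{2n+1\}cB_n-\ang nB_{n+1}+\ang{n+1}d_nB_{n-1}\bigr),
\]
which vanishes by~\eqref{eq:c3}. For $n=0$ the last term is absent, which leaves $-\frac12d_0B_{-1}\Gamma_0=\frac12E$. The remaining term is $\frac12B_0\Gamma_{-1}=\frac12E$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Proof and examples of the main theorem}\label{sec:proof}

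We now combine the results of Sections~\ref{sec:trace} and~\ref{sec:sum}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $0<q<1$ and let $x_1,x_2,x_3$ be negative. Expand $q^{n^2}\prod U_n(x_{i+1},x_i)$ by~\eqref{eq:U}. Up to bounded binomial coefficients, there are $(n+1)^3$ terms of the form
\[
q^{n^2-\sum j_il_i}\prod_{i=1}^3\frac{x_i^{s_i}}{(qx_i)_{l_i}(q/x_i)_{j_i}},\qquad j_i+l_i=n,\quad s_i:=j_{i-1}-j_i\in[-j_i,l_i].
\]
The $i$-th denominator is at least $1$, and also at least $q^{|s_i|(|s_i|+1)/2}|x_i|^{s_i}$. For $n\ge1$ we have
\[
n^2-\sum j_il_i\ge\frac{n^2}4,\qquad n^2-\sum j_il_i-\frac12\sum s_i^2=\frac{j_1j_2j_3+l_1l_2l_3}n\ge0 .
\]
Hence the $(n,k)$-th term of the double series $\Av[R](x)$ is at most
\[
C^{1+n+\|k\|}q^{{}^tkBk}\min\bigl(1,\,q^{n^2/4-Cn\|k\|}\bigr)
\]
in absolute value, for some $C=C(x,q)$. Use the first bound for $n\le8C\|k\|$ and the second otherwise. This shows that the double series converges absolutely. The $\Theta_b$ are linearly independent on the negative orthant. So by Proposition~\ref{prop:trace}, each series~\eqref{eq:Zf} converges, and
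\begin{equation}\label{eq:master}
\sum_{b\in H}Z_b(q)\Theta_b(x)=\Av[R](x).
\end{equation}
Convergence for all $0<q<1$ gives the finiteness claim. Applying it to the multiples of $\gamma\neq0$ gives $\lk(\gamma,\gamma)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Put $\nu:=\sum v_i/p_i$. Adding $Be_i$ to $v$ increases $\nu$ by $\kappa$, so a representative with $|\nu|\le\kappa/2$ exists. By Proposition~\ref{prop:sum} and~\eqref{eq:Gs}, writing $s=k_1+k_2+k_3$,
\[
\Av[R]=\sum_{k\in\Z^3}G_s(x)\prod_{i=1}^3q^{p_ik_i^2-k_i}x_i^{p_ik_i}(1-q^{2k_i}x_i).
\]
Therefore
\begin{equation}\label{eq:split}
\sum_bZ_b\Theta_b=G_0(x)\prod_i\Xi_{p_i}(x_i)+\sum_{k\in\Z^3}\sum_j\pm q^{-j(j-1)}x^{-j\one}\prod_iq^{p_ik_i^2-k_i}x_i^{p_ik_i}(1-q^{2k_i}x_i),
\end{equation}
where $j$ runs over $1\le j\le s$ with sign $+$, or over $s<j\le0$ with sign $-$. The last series converges absolutely, since its exponents of $q$ are at least ${}^tkBk-O(\|k\|)$. All three parts are holomorphic on $(\C^\times)^3$, because $\Xi_p$ vanishes on $q^\Z$.

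A term of the last series is a multiple of $x^v$ only if
\begin{equation}\label{eq:jk}
v_i+j=p_ik_i+\ve_i\quad(i=1,2,3)\qquad\text{for some }\ve\in\{0,1\}^3 .
\end{equation}
Putting $m:=s-j$, we then have $\nu=m+\sum\ve_i/p_i+j\kappa$. This is at least $\kappa$ when $1\le j\le s$, and at most $-\kappa$ when $s<j\le0$. So the last series contains no such term. Comparing coefficients of $x^v$ proves the formula for $0<q<1$, and hence for all $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\eta$ be the Dedekind eta function, and put
\[
\vartheta(z):=q^{1/8}\bm e(-z/2)\theta(\bm e(z)),\qquad\vartheta_{p,j}(z):=\sum_{n\equiv j\bmod2p}q^{n^2/4p}\bigl(\bm e(-nz)-\bm e(nz)\bigr).
\]
For $z=(z_0,z_1,z_2,z_3)$ and $\bj=(j_1,j_2,j_3)$ with $0<j_i<p_i$, define
\[
\varphi_\bj(z;\tau):=\frac{\eta^3}{\vartheta(z_0)}\prod_{i=1}^3\frac{\vartheta(z_0+2z_i)}{\vartheta(2z_i)}\,\vartheta_{p_i,j_i}(z_i).
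\]
By the classical transformation laws, $(\varphi_\bj)_\bj$ is a vector-valued meromorphic Jacobi form of weight $5/2$. It transforms under the tensor product of the Weil representations of the $\vartheta_{p_i,j}$. Its index is the positive definite form
\[
\mathsf L[z]:=z_0^2+2z_0\sum z_i+\sum p_iz_i^2=\kappa z_0^2+\sum p_i(z_i+z_0/p_i)^2 ,
\]
whose Gram matrix we also denote by $\mathsf L$. The $\vartheta_{p,j}$ vanish at the $2$-torsion points, so the only poles are simple poles along $z_0\in\Z\tau+\Z$.

Let $y:=\operatorname{Im}\tau$. For $\ell\in\Z^4$, consider the theta function of weight $2$ and index $\mathsf L$ given by
\[
\Theta^{\mathsf L}_\ell(z):=\sum_{\ell'\in\ell+2\mathsf L\Z^4}q^{\mathsf L^{-1}[\ell']/4}\bm e(\ell'\cdot z).
\]
Writing $z=\alpha\tau+\beta$, put
\[
\widehat h_{\bj,\ell}(\tau):=16\sqrt{\det\mathsf L}\;y^2\int_{[0,1]^8}\varphi_\bj(z)\,\overline{\Theta^{\mathsf L}_\ell(z)}\,e^{-4\pi y\mathsf L[\alpha]}\,d\alpha\,d\beta .
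\]
The integral converges absolutely, since a simple pole is locally integrable. The integrand is periodic, and the measure is invariant under $\mathrm{SL}_2(\Z)$. Hence the vector $(\widehat h_{\bj,\ell})$ is modular of weight $1/2$ for a tensor product of Weil representations and their duals. In particular, each component is modular on a congruence subgroup.

For $u\in\R\smallsetminus\Z$, let $q^{\mathsf L^{-1}[\ell]/4}h_{\bj,\ell}(u)$ be the coefficient of $\bm e(\ell\cdot z)$ in $\varphi_\bj$ on $\operatorname{Im}z_0=uy$. Put
\[
u_\ell:=-\frac12(\mathsf L^{-1}\ell)_0=-\frac1{2\kappa}\Bigl(\ell_0-\sum\frac{\ell_i}{p_i}\Bigr).
\]
Unfolding the theta function and integrating over $\beta,\alpha_1,\alpha_2,\alpha_3$ gives
\begin{equation}\label{eq:unfold}
\widehat h_{\bj,\ell}(\tau)=2\sqrt{\kappa y}\int_\R h_{\bj,\ell}(u)\,e^{-4\pi\kappa y(u-u_\ell)^2}du .
\end{equation}
The function $h_{\bj,\ell}(u)$ is locally constant in $u$, and each of its values is a Puiseux series in $q$ with finitely many negative powers. The residue of $\varphi_\bj$ along $z_0=0$ is a constant times $\prod\vartheta_{p_i,j_i}(z_i)$. By this and quasi-periodicity, the jump at $u=j\in\Z$ is $c_jq^{-\kappa(j-u_\ell)^2}$ with $c_j\in\{0,\pm1\}$. So~\eqref{eq:unfold} is a Puiseux series plus
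\begin{equation}\label{eq:nonhol}
\frac12\sum_{j\ne u_\ell}c_j\sgn(j-u_\ell)\erfc\bigl(2\sqrt{\pi\kappa y}\,|j-u_\ell|\bigr)q^{-\kappa(j-u_\ell)^2},
\end{equation}
which decays exponentially as $y\to\infty$. Thus every $\widehat h_{\bj,\ell}$ is a harmonic Maass form.

Now take $\bj=\one$ and $\ell=(-1,2v-\one)$, with $v$ as in part (2). With $w=\bm e(z_0)$ and $x_i=\bm e(2z_i)$, we have
\[
\varphi_\one=q^{(1-\kappa)/4}w^{-1}x^{-\one/2}G(w,x)\prod_i\Xi_{p_i}(x_i),\qquad\mathsf L^{-1}[\ell]=1+4Q(v),\qquad u_\ell=\frac12+\frac\nu\kappa\in[0,1].
\]
By part (2), $h_{\one,\ell}(u)=\cZ_{[v]}(\tau)$ for $0<u<1$. By~\eqref{eq:Gs}, $c_j=(-1)^{|\ve|}$ if~\eqref{eq:jk} holds, and $c_j=0$ otherwise. Equation~\eqref{eq:jk} says that $v=Bk+m\one+\ve$ with $m=s-j$. So the $j$ with $c_j\ne0$ correspond bijectively to the pairs $(m,\ve)$ with $[m\one+\ve]=[v]$, and $r=\kappa(u_\ell-j)\ne0$. Comparing~\eqref{eq:nonhol} with~\eqref{eq:false} gives $\widehat h_{\one,\ell}=\widehat\cZ_{[v]}$. The shadow is obtained by differentiating in $\bar\tau$.
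\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Brieskorn}]
Taking full preimages multiplies linking numbers by the degree $m_0$. The results are integers, because $\Sigma$ is a homology sphere. So $\cZ^\Sigma(\tau)=\sum_b\cZ_b(m_0\tau)$. The involution $(m,\ve)\mapsto(-1-m,\one-\ve)$ changes the signs of both $r$ and $(-1)^{|\ve|}$. Hence
\[
\sum_b\Phi_b(m_0\tau)=\sum_{m\ge0,\ \ve}(-1)^{|\ve|}q^{Pr^2}=\Phi^\Sigma(\tau),
\]
an instance of the relation between blocks and abelian covers in~\cite{GKS}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Put $q=e^{-t}$, let $x\to\one$ in~\eqref{eq:split}, and then let $t\to+0$. The last series in~\eqref{eq:split} grows at most like a power of $1/t$. Poisson summation gives $\Theta_b(\one)\sim(\pi/t)^{3/2}(P\kappa)^{-1/2}$ and
\begin{align*}
\lim_{x\to\one}G_0(x)\prod_i(1-x_i)&=(q)_\infty^{-6}\sum_{k\in\Z}q^{k^2}\sim\frac18\Bigl(\frac t\pi\Bigr)^{5/2}e^{\pi^2/t},\\
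\lim_{x\to1}\frac{\Xi_p(x)}{1-x}&=\sum_{k\in\Z}(1-2pk)q^{pk^2-k}\sim\frac4{\sqrt p}\Bigl(\frac\pi t\Bigr)^{3/2}\sin\frac\pi p\;e^{-\pi^2/pt}.
\end{align*}
Since the $Z_b$ are nonnegative, we obtain
\[
\sum_bZ_b(e^{-t})\sim8\sqrt{\pi\kappa/t}\;e^{\pi^2\kappa/t}\prod_i\sin\frac\pi{p_i}.
\]
Under $\tau\mapsto-1/\tau$, the sum $\sum_b\widehat\cZ_b$ becomes $\tau^{1/2}$ times a linear combination of the $\widehat h_{\bj,\ell}$. The formula just proved identifies the leading term of the Puiseux series of that combination. So the formula holds uniformly in every sector $|\arg t|\le c<\pi/2$.

Ingham's Tauberian theorem~\cite{Ing} says the following. If $\mathcal N$ is nondecreasing and $\int e^{-tu}d\mathcal N(u)\sim C\sqrt{a/t}\,e^{a/t}$ uniformly in all such sectors, then $\mathcal N(u)\sim Ce^{2\sqrt{au}}/(2\sqrt\pi)$. We apply it with $a=\pi^2\kappa$.
\end{proof}

We end the section with two examples.

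\begin{ex}
Let $(p_1,p_2,p_3)=(2,3,7)$. Then $H=0$, $M=-\Sigma(2,3,7)$, and $A$ has trace $3$. There is one step of each type, and $\tr(X^kY^k)=1$. Lemma~\ref{lem:state} gives
\[
\sum_nf_nt^n=(1-t)\sum_{i,l,k\ge0}\binom{i+k}k_q\binom{l+k}k_{q^{-1}}t^{i+l+k}=\sum_{k\ge0}\frac{t^k}{(q^{-k}t)_{2k+1}}=1+2t+(q^{-1}+3+q)t^2+\cdots.
\]
Up to the factor $t^{1/2}$, this is the Gukov--Manolescu series of the figure-eight knot in the form given in~\cite{Par21}, and~\eqref{eq:Zf} is the surgery formula of~\cite{GM}. A limiting case of Rogers' ${}_6\phi_5$ sum \cite[(II.20)]{GaR} gives
\[
\sum_{j\ge0}\binom{2k+j}j_q(1-q^{2k+2j+1})q^{j^2+kj}=\frac1{(q^{k+1})_k}.
\]
Therefore
\[
\sum_\gamma q^{\lk(\gamma,\gamma)}=\sum_{k\ge0}\frac{q^{k^2}}{(q^{k+1})_k}=1+q+q^3+q^4+q^5+2q^7+\cdots.
\]
This is Ramanujan's seventh order mock theta function $F_0(q)$. So its $n$-th coefficient is the number of multi-geodesics of self-linking number $n$ on the $(2,3,7)$ orbifold.
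\end{ex}

\begin{ex}
If $b$ is not of the form $[m\one+\ve]$, then $\Phi_b=0$, and $\cZ_b$ is a weakly holomorphic modular form. For instance, take $p_1=p_2=p_3=p\ge4$. The class $[\one]$ has order $p-3$ and $|H|=p^2(p-3)$. So at most $8(p-3)$ of the classes have a nonzero shadow.
\end{ex}

\section{A relation to WRT invariants}\label{sec:WRT}

A mock modular form has exponential singularities at roots of unity. Once they are removed, our series behave as the false theta functions do with $q$ replaced by $q^{-1}$. The argument is that of~\cite{LZ,CCFGH}.

\begin{prop}\label{prop:radial}
Let $\alpha\in\Q$. There are constants $\beta_k$ and $c_j$, and finitely many $\mu_j\ge0$, such that as $t\to+0$,
\[
\Phi_b(-\alpha+it)\sim\sum_{k\ge0}\beta_kt^k,\qquad\cZ_b(\alpha+it)-t^{-1/2}\sum_jc_je^{\mu_j/t}\sim\sum_{k\ge0}\beta_k(-t)^k .
\]
\end{prop}

\begin{proof}
Move $\alpha$ to the cusp $i\infty$ by an element of $\mathrm{SL}_2(\Z)$. The expansions of the $\widehat h_{\bj,\ell}$ show that $\widehat\cZ_b(\alpha+it)$ is a finite sum $t^{-1/2}\sum c_je^{\mu_j/t}$, up to an exponentially small error.

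It remains to compare $\Phi_b(-\alpha+it)$ with $(\cZ_b-\widehat\cZ_b)(\alpha+it)$. Both have the form $\sum_{n\ge1}C(n)g(n\sqrt{ct})$, with the same constant $c>0$ and the same odd periodic function $C$. Here $g(x)=e^{-x^2}$ for the first, and $g(x)=e^{x^2}\erfc(\sqrt2x)$ for the second. By the Euler--Maclaurin formula, such a sum is asymptotic to $\sum_kL(-k,C)g^{(k)}(0)(ct)^{k/2}/k!$. Since $C$ is odd, $L(-k,C)=0$ for odd $k$. The even parts of the two functions $g$ are $e^{-x^2}$ and $e^{x^2}$, which proves the claim.
\end{proof}

The subtracted sum is uniquely determined. We call $\beta_0$ the \textbf{finite part} and denote it by $\fp_{\tau\to\alpha}\cZ_b$. Finite parts of $\cZ^\Sigma$ are defined in the same way. Let $\WRT_k$ be the $\mathrm{SU}(2)$ WRT invariant at $\zeta_k$, normalized by $\WRT_k(S^3)=1$.

\begin{cor}\label{cor:WRT}
For every $k\ge2$, we have
\[
\WRT_k(M)=\frac{-\zeta_k^{-\delta}}{2(\zeta_{2k}-\zeta_{2k}^{-1})\sqrt{|H|}}\sum_{a,b\in H}\bm e\bigl(-kQ(a)-2Q(a,b)\bigr)\fp_{\tau\to1/k}\cZ_b(\tau).
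\]
If $p_1,p_2,p_3$ are pairwise coprime, then also
\[
\WRT_k(-\Sigma)=\frac{-\zeta_k^{\phi/4}}{2(\zeta_{2k}-\zeta_{2k}^{-1})}\fp_{\tau\to1/k}\cZ^\Sigma(\tau),\qquad\phi:=3-\frac1P+12\sum_{i=1}^3s\Bigl(\frac P{p_i},p_i\Bigr),
\]
where $s(\cdot,\cdot)$ is the Dedekind sum.
\end{cor}

\begin{proof}
In the notation of Remark~\ref{rem:GPPV}, Murakami's theorem~\cite{Mur} for $T^1\cO$ and Hikami's theorem~\cite{Hik} for $\Sigma$ state that
\begin{align*}
\WRT_k(T^1\cO)&=\frac{\zeta_k^{\delta}}{2(\zeta_{2k}-\zeta_{2k}^{-1})\sqrt{|H|}}\lim_{\tau\to1/k}\sum_{a,b\in H}\bm e\bigl(kQ(a)+2Q(a,b)\bigr)\Phi_b(\tau),\\
\WRT_k(\Sigma)&=\frac{\zeta_k^{-\phi/4}}{2(\zeta_{2k}-\zeta_{2k}^{-1})}\lim_{\tau\to1/k}\Phi^\Sigma(\tau).
\end{align*}
Reversing the orientation conjugates $\WRT_k$. The $\Phi_b$ have real coefficients, so by Proposition~\ref{prop:radial} the conjugate of $\lim_{\tau\to\alpha}\Phi_b$ is $\fp_{\tau\to\alpha}\cZ_b$. Take $\alpha=1/k$ for the first formula and $\alpha=m_0/k$ for the second.
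\end{proof}

\end{document}
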